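\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\def\labelenumi{\rm(\roman{enumi})}

\begin{document}
\title[Equivalence of tame sets]{A short proof of the equivalence
of tame sets in semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Winkelmann showed that any two tame sequences in $SL_n(\C)$ are
equivalent, and that sufficiently sparse sequences in a complex
semisimple Lie group are tame. We derive both results from the Gauss
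decomposition, dominated convergence and interpolation by entire
functions of one variable. The argument gives the equivalence in every
complex semisimple Lie group.
\end{abstract}
\maketitle

\section{Introduction}

Rosay and Rudin \cite{RR} singled out those discrete subsets of $\C^n$
which an automorphism can carry onto an arithmetic progression, and
called them tame. Their notion has been transferred to other complex
manifolds in two ways, by Winkelmann \cite{W2} and by Andrist and
Ugolini \cite{AU}.

Throughout, automorphisms are biholomorphic self-maps, discrete subsets
are closed, and semisimple Lie groups are connected and non-trivial.
An exhaustion function is a positive continuous function with compact
sublevel sets, and $\N=\{1,2,\ldots\}$.

\begin{definition}[\cite{W2}]
An infinite discrete subset $D$ of a complex manifold $X$ is
{\em tame} if, whatever exhaustion function $\rho$ on $X$ and whatever
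map $\zeta:D\to\R^+$ are given, some automorphism $\phi$ of $X$
satisfies $\rho\circ\phi\ge\zeta$ on $D$.
\end{definition}

\begin{definition}[\cite{AU}]
Such a set $D$ is {\em strongly tame} if all its injective self-maps
are restrictions of automorphisms of $X$.
\end{definition}

Tameness only asks that the points can be pushed far away. The main
result of \cite{W2} is that in $SL_n(\C)$ they can then be moved to
exactly prescribed positions. That paper proves part (i) of the
following theorem for $S=SL_n(\C)$, and part (ii) in general. Our
purpose is to give a short proof of the whole statement.

\begin{theorem}[Winkelmann \cite{W2,W3}]\label{main}
Let $S$ be a complex semisimple Lie group.
\begin{enumerate}
\item
Any injection $D\to D'$ between tame subsets of $S$ is the restriction
of an automorphism of the manifold $S$. In particular, some automorphism
maps $D$ onto $D'$, and the tame subsets of $S$ are exactly the strongly
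tame ones.
\item
For each exhaustion function $\rho$ on $S$ there is a ``threshold
sequence'' $R_k>0$: an infinite discrete set $D\subset S$ is tame
as soon as
\begin{equation}\label{count}
\#\{x\in D:\rho(x)\le R_k\}\le k\quad\forall k\in\N.
\end{equation}
\end{enumerate}
\end{theorem}

For $SL_n(\C)$ the idea is as follows. Let $U$ and $U^-$ be the groups
of upper and lower unitriangular matrices. After a random translation,
the upper left entries of a sparse sequence $a_k$ are distinct and tend
to infinity (proposition~\ref{generic}). These entries are not changed
by $x\mapsto vxu$ with $v\in U^-$, $u\in U$. Hence one shear moves every
$a_k$ to any chosen point of $U^-a_kU$ (proposition~\ref{shear}).
Finally, a cyclic shift of the columns makes each generic double coset
meet every other one (lemma~\ref{facts}). Thus two shears and one shift
connect any two such sequences.

Sections \ref{sec-prep}--\ref{sec-sln} carry this out. In
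section~\ref{sec-ss} we check that the facts on matrices which were used
hold in every semisimple group.

\section{Comparison with earlier proofs}

We know of three earlier treatments.

\begin{enumerate}
\item
The proof in \cite{W2} projects to the quotient $S/T$ by a maximal
torus. It constructs a proper map from an affine embedding of $S/T$,
establishes a uniform estimate for Haar measures, and deals with the
center by a Baire argument. Two sequences in $SL_n(\C)$ are then made
``well-placed'' and are rescaled recursively, from both sides, until
their first columns agree.
\item
In \cite{W3} the theorem is extended to linear algebraic groups of
dimension at least two without non-trivial characters. That work builds
on the results of \cite{W2} about the projection to $S/T$.
\item
Dvorsky \cite{D} proves it for quotients of semisimple groups by
connected reductive subgroups. He uses a uniform measure estimate, a
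preparatory shear obtained by interpolation in several variables, a
transversality lemma for two solvable subgroups which requires a case
analysis with roots, and a model sequence on a torus orbit. For certain
spherical quotients of simple groups he has a shorter route: a unipotent
flow into a torus orbit, followed by two torus flows.
\end{enumerate}

The last of these is closest to our proof. The two-sided action on a
group, the use of a highest weight function together with a Weyl group
translate of it, and the observation that in an irreducible module a
single linear form can be made injective and divergent on a sparse
sequence all occur in \cite{D}. Interpolating shears, applied alternately
in two directions, go back to \cite{RR}; on $SL_2(\C)$, left and right
shears depending on one matrix entry appear in \cite{AU}. The idea of
choosing a projection at random is taken from \cite{W1,W2}.

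The simplification has two sources. First, property (C) in
lemma~\ref{facts} links two sequences directly. No torus-valued shear,
preparatory shear, transversality lemma or model sequence is needed, and
neither the center nor rank one requires separate attention. (The
ingredients of (C), namely minors, bidiagonal matrices and Coxeter
elements, are familiar from the theory of double Bruhat cells
\cite{FZ,YZ}; our contribution is its application to tame sets.) Second,
the uniform measure estimates are replaced by dominated convergence for
a single integral. We do not recover the additional manifolds covered by
\cite{W3} and \cite{D}.

\section{Preparations}\label{sec-prep}

A {\em tame sequence} is an enumeration, without repetitions, of a tame
set. We say that sequences $(a_k)$ and $(b_k)$ are {\em equivalent}, and
write $(a_k)\sim(b_k)$, if one automorphism maps $a_k$ to $b_k$ for all
$k$. It is immediate from the definition that tameness passes to infinite
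subsets and to images under automorphisms.

We need two classical facts from complex analysis.
\begin{enumerate}
\item
If $z_k\in\C$ are pairwise distinct and tend to infinity, then the values
of an entire function at the points $z_k$ can be prescribed arbitrarily.
\item
A proper analytic subset of a connected complex manifold has measure
zero.
\end{enumerate}

Let $S=SL_n(\C)$ with $n\ge2$. Let $E$ be the algebra of all
$n\times n$ matrices and $f:E\to\C$ the linear form $f(x)=x_{11}$. Let
$T$, $U$ and $U^-$ be the subgroups of diagonal, upper unitriangular and
lower unitriangular matrices in $S$. We put
\[
C(t)=U^-tU\quad(t\in T),\qquad \Omega=\bigcup_{t\in T}C(t).
\]

\begin{lemma}\label{facts}
These data have the following properties.
\begin{itemize}
\item[\rm(A)]
$U$ and $U^-$ are closed subgroups, biholomorphic to $\C^d$ for some
$d\ge1$, and $S\setminus\Omega$ is a proper analytic subset of $S$.
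\item[\rm(B)]
$S$ is closed in $E$, and $f(vxu)=f(x)$ for $v\in U^-$, $x\in S$,
$u\in U$. For each $y\in E\setminus\{0\}$ there are $g,h\in S$ with
$f(gyh)\ne0$.
\item[\rm(C)]
There is an element $w\in S$ such that for all $s,t\in T$ one can find
$c\in C(s)$ with $cw\in C(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $t=\diag(t_1,\ldots,t_n)\in T$, the Gauss (or $LDU$) decomposition
says that $C(t)$ consists of the matrices whose leading principal minors
are $t_1,\ t_1t_2,\ \ldots,\ t_1\cdots t_n$. So $\Omega$ is the set where
no leading principal minor vanishes, and (A) follows.

The first two assertions of (B) are clear. The third holds because the
first row of $g$ and the first column of $h$ may be any non-zero vectors.

For (C), define $w$ by requiring that a matrix with columns
$x_1,\ldots,x_n$ is sent by $x\mapsto xw$ to the matrix with columns
$x_2,\ldots,x_n,(-1)^{n-1}x_1$. Then $\det w=1$. Take
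\[
c=\begin{pmatrix}
s_1&t_1&&\\
&s_2&\ddots&\\
&&\ddots&t_{n-1}\\
&&&s_n
\end{pmatrix}\in sU\subset C(s).
\]
The upper left block of $cw$ of size $n-1$ is lower triangular with
diagonal $t_1,\ldots,t_{n-1}$, and $\det(cw)=1=t_1\cdots t_n$. Hence
$cw\in C(t)$.
\end{proof}

The next two sections use only that $S$ is a connected complex Lie group
inside a matrix algebra $E$, that $f$ is linear, and that (A), (B) and
(C) hold.

\section{Generic translates}\label{sec-gen}

\begin{definition}
A sequence $(a_k)$ in $S$ is {\em spread} if it lies in $\Omega$ and the
numbers $f(a_k)$ are pairwise distinct and tend to infinity.
\end{definition}

\begin{proposition}\label{generic}
For each exhaustion function $\rho$ on $S$ there are numbers $r_k>0$
with the following property. If $a_k\in S$ are pairwise distinct and
$\rho(a_k)\ge r_k$ for all $k\ge2$, then $(ga_kh)$ is spread for some
$g,h\in S$.
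\end{proposition}

\begin{proof}
Fix a probability measure $\mu$ with smooth density on $S\times S$ and
define
\[
I(x)=\int_{S\times S}\frac{d\mu(g,h)}{1+|f(gxh)|}\qquad(x\in S).
\]
We claim that $I(x)\to0$ as $\rho(x)\to\infty$. If not, there are
$x_j\in S$ with $\rho(x_j)\to\infty$ and $I(x_j)\ge\epsilon>0$. Since $S$
is closed in $E$, we have $\|x_j\|\to\infty$ for any norm on $E$. After
passing to a subsequence, $x_j/\|x_j\|$ converges to some
$y\in E\setminus\{0\}$. By (B), the holomorphic function
$(g,h)\mapsto f(gyh)$ is non-zero almost everywhere. Wherever it is
non-zero, $|f(gx_jh)|\to\infty$ by linearity. Dominated convergence gives
$I(x_j)\to0$, a contradiction.

We may therefore choose $r_k>0$ such that $\rho(x)\ge r_k$ implies
$I(x)\le2^{-k}$. For a sequence $(a_k)$ as in the statement,
\[
\int_{S\times S}\ \sum_k\frac{1}{1+|f(ga_kh)|}\ d\mu(g,h)
=\sum_kI(a_k)<\infty .
\]
Thus for almost every $(g,h)$ the series under the integral converges,
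and so $|f(ga_kh)|\to\infty$. By (A) and (B), each of the countably many
conditions
\[
ga_kh\notin\Omega,\qquad f\bigl(g(a_j-a_k)h\bigr)=0\quad(j\ne k)
\]
defines a proper analytic subset of $S\times S$. Hence $(ga_kh)$ is
spread for almost every $(g,h)$.
\end{proof}

\section{The case $SL_n(\C)$}\label{sec-sln}

\begin{proposition}\label{shear}
If $(a_k)$ is spread and $b_k\in U^-a_kU$ for all $k$, then $(b_k)$ is
spread and $(a_k)\sim(b_k)$.
\end{proposition}

\begin{proof}
We have $b_k\in\Omega$ and $f(b_k)=f(a_k)$, so $(b_k)$ is spread. Write
$b_k=v_ka_ku_k$ with $v_k\in U^-$ and $u_k\in U$. Interpolating in each
coordinate of $\C^d$, we obtain holomorphic maps $v:\C\to U^-$ and
$u:\C\to U$ with $v(f(a_k))=v_k$ and $u(f(a_k))=u_k$. The shear
\[
\phi(x)=v(f(x))\cdot x\cdot u(f(x))
\]
maps $a_k$ to $b_k$. Since $f\circ\phi=f$, it has the holomorphic inverse
$x\mapsto v(f(x))^{-1}\cdot x\cdot u(f(x))^{-1}$.
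\end{proof}

\begin{proposition}\label{equiv}
If $(a_k)$ and $(b_k)$ are tame sequences in $S$, then $(a_k)\sim(b_k)$.
\end{proposition}

\begin{proof}
Fix an exhaustion function $\rho$ and let $r_k$ be as in
proposition~\ref{generic}. Tameness provides an automorphism $\phi$ with
$\rho(\phi(a_k))\ge r_k$ for all $k$, and then some translate
$(g\phi(a_k)h)$ is spread. The same applies to $(b_k)$. So we may assume
that both sequences are spread.

By (C) there are $c_k\in U^-a_kU$ with $c_kw\in U^-b_kU$. Then
\[
(a_k)\sim(c_k)\sim(c_kw)\sim(b_k).
\]
The middle equivalence is given by $x\mapsto xw$. The outer ones come
from proposition~\ref{shear}, applied to $(a_k)$ and to $(b_k)$.
\end{proof}

\begin{corollary}\label{part1}
Part {\rm(i)} of theorem~\ref{main} holds for $S$.
\end{corollary}

\begin{proof}
Let $F:D\to D'$ be injective and let $(a_k)$ enumerate $D$. The set
$F(D)$ is an infinite subset of $D'$, hence tame. So $(a_k)\sim(F(a_k))$,
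which means that $F$ extends to an automorphism. Taking $D'=D$, we see
that tame sets are strongly tame. Conversely, let $D$ be strongly tame
and let $\rho$ and $\zeta$ be given. As $\rho$ is unbounded on $D$, we
can choose, point by point, an injection $F:D\to D$ with
$\rho\circ F\ge\zeta$. Its extension shows that $D$ is tame.
\end{proof}

\begin{proposition}\label{part2}
Part {\rm(ii)} of theorem~\ref{main} holds for $S$.
\end{proposition}

\begin{proof}
Let $R_k=r_{k+1}$, with $r_k$ as in proposition~\ref{generic}, and let
$D$ satisfy \eqref{count}. Enumerate $D$ so that $\rho(a_k)$ is
non-decreasing. Then $\rho(a_{k+1})>r_{k+1}$ for all $k\in\N$. Hence some
translate $a_k'=ga_kh$ is spread.

Now let an exhaustion function $\tau$ and a map $\zeta:D\to\R^+$ be
given. The coset $a'_kU$ is closed and non-compact, so it contains a
point $b_k$ with $\tau(b_k)\ge\zeta(a_k)$. By proposition~\ref{shear} we
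have $(a_k)\sim(a_k')\sim(b_k)$. Thus $D$ is tame.
\end{proof}

This completes the proof for $SL_n(\C)$.

\section{The case of an arbitrary semisimple group}\label{sec-ss}

Let $S$ be any complex semisimple Lie group. We use the following
textbook facts (see \cite{B,OV} for (i)--(iii), and
\cite[Chapter XVII]{L} for (iv)).

\begin{enumerate}
\item
$S$ is isomorphic to a closed algebraic subgroup of some $SL(V)$, and $V$
is a direct sum of irreducible $S$-modules.
\item
Let $T$ be a maximal torus, and let $U$ and $U^-$ be the unipotent
radicals of two opposite Borel subgroups containing $T$. Then $U$ and
$U^-$ are closed, normalized by $T$, and isomorphic as varieties to
$\C^d$ with $d\ge1$. The ``big cell'' $\Omega=U^-TU$ is Zariski open and
dense in $S$.
\item
A unipotent group has a non-zero fixed vector in every non-zero rational
representation.
\item
(Density theorem.) If $V_1,\ldots,V_m$ are pairwise non-isomorphic
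finite-dimensional irreducible complex representations of a group, then
the image of the group spans $\bigoplus_i\End(V_i)$.
\end{enumerate}

Decompose $V=V_1\oplus\cdots\oplus V_m$ into irreducible modules.
Deleting a repeated summand leaves the representation faithful, and the
image is still a closed subgroup of the special linear group. So we may
assume that the $V_i$ are pairwise non-isomorphic. Choose non-zero
elements $e_i\in V_i$ fixed by $U$ and $\ell_i\in V_i^*$ fixed by $U^-$,
and put
\[
E=\bigoplus_i\End(V_i),\qquad
f(y_1,\ldots,y_m)=\sum_i\ell_i(y_ie_i),\qquad C(t)=U^-tU .
\]

\begin{lemma}
These data have the properties {\rm(A)}, {\rm(B)} and {\rm(C)} of
lemma~\ref{facts}.
\end{lemma}

\begin{proof}
(A) is contained in (ii).

(B) The group $S$ is closed in $SL(V)$, hence in $\End(V)$ and in $E$.
The invariance of $f$ follows from the choice of $e_i$ and $\ell_i$. If
$y\in E$ has a component $y_i\ne0$, there are $g,h\in\End(V_i)\subset E$
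with $f(gyh)=\ell_i(gy_ihe_i)\ne0$. Since $f(gyh)$ is bilinear in $(g,h)$
and $S$ spans $E$, we also have $f(gyh)\ne0$ for some $g,h\in S$.

(C) Let $\alpha_1,\ldots,\alpha_l$ be the simple roots and
$\sigma_i(X)=X-\alpha_i(X)\alpha_i^\vee$ the corresponding reflections of
$\Lie(T)$. We recall why the Coxeter element
$\sigma=\sigma_1\cdots\sigma_l$ fixes no non-zero vector. If
$\sigma X=X$, then
\[
\sigma_2\cdots\sigma_lX-X=\sigma_1X-X=-\alpha_1(X)\alpha_1^\vee .
\]
The left side lies in the span of $\alpha_2^\vee,\ldots,\alpha_l^\vee$.
As the simple coroots are linearly independent, $\alpha_1(X)=0$ and
$\sigma_2\cdots\sigma_lX=X$. Repeating the argument gives $\alpha_i(X)=0$
for all $i$, so $X=0$.

Choose $w$ in the normalizer of $T$ such that $z\mapsto w^{-1}zw$ induces
$\sigma$ on $\Lie(T)$. The homomorphism
\[
\theta:T\to T,\qquad\theta(z)=z^{-1}w^{-1}zw
\]
has the invertible differential $\sigma-1$. Since $T$ is connected,
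$\theta$ is surjective.

The dense open sets $\Omega$ and $\Omega w^{-1}$ have a common point $p$,
say $p\in C(s_0)$ and $pw\in C(t_0)$. Let $q,z\in T$ and $c=qpz$. Because
$T$ is commutative and normalizes $U$ and $U^-$,
\[
c\in C(qz\,s_0),\qquad
cw=q\,(pw)\,z\,\theta(z)\in C\bigl(qz\,t_0\,\theta(z)\bigr).
\]
Given $s,t\in T$, first choose $z$ with $\theta(z)=t\,t_0^{-1}s_0s^{-1}$,
and then $q$ with $qz=ss_0^{-1}$. Then $c\in C(s)$ and $cw\in C(t)$.
\end{proof}

Sections \ref{sec-gen} and \ref{sec-sln} now apply to $S$ without change,
and theorem~\ref{main} is proved.

\section{An open question}

Winkelmann has conjectured that results of this kind hold on all smooth
flexible affine varieties of dimension at least two (see the introduction
of \cite{D}). Our argument rests on a unipotent group, here
$U^-\times U$, and one automorphism which makes each generic orbit of
this group meet every other one. We do not know which flexible varieties
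admit such a pair, together with an invariant function for which an
analogue of proposition~\ref{generic} holds.

\begin{thebibliography}{99}

\bibitem{AU}
R.~B.~Andrist, R.~Ugolini:
{\em A new notion of tameness.}
arXiv:1803.07862.

\bibitem{B}
A.~Borel:
{\em Linear Algebraic Groups.}
Second edition, Springer, 1991.

\bibitem{D}
A.~Dvorsky:
{\em Tame discrete sets on affine semisimple homogeneous spaces.}
arXiv:2610.05479.

\bibitem{FZ}
S.~Fomin, A.~Zelevinsky:
{\em Double Bruhat cells and total positivity.}
J. Amer. Math. Soc. {\bf 12} (1999), 335--380.

\bibitem{L}
S.~Lang:
{\em Algebra.}
Revised third edition, Springer, 2002.

\bibitem{OV}
A.~L.~Onishchik, E.~B.~Vinberg:
{\em Lie Groups and Algebraic Groups.}
Springer, 1990.

\bibitem{RR}
J.-P.~Rosay, W.~Rudin:
{\em Holomorphic maps from $\C^n$ to $\C^n$.}
Trans. Amer. Math. Soc. {\bf 310} (1988), 47--86.

\bibitem{W1}
J.~Winkelmann:
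{\em On tameness and growth conditions.}
Doc. Math. {\bf 13} (2008), 97--101.

\bibitem{W2}
J.~Winkelmann:
{\em Tame discrete subsets in Stein manifolds.}
J. Aust. Math. Soc. {\bf 107} (2019), 110--132; arXiv:1708.02802.

\bibitem{W3}
J.~Winkelmann:
{\em Tame discrete sets in algebraic groups.}
arXiv:1901.08952.

\bibitem{YZ}
S.-W.~Yang, A.~Zelevinsky:
{\em Cluster algebras of finite type via Coxeter elements and principal
minors.}
arXiv:0804.3303.

\end{thebibliography}
\end{document}
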